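\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\U}{\Upsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\isum}{\sideset{}{'}\sum}

\title{Inversions and path length in general split trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
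We find the joint limit law of the number of inversions $I_n$ and the total path length in a split tree with $n$ balls and uniformly labeled nodes. Cai, Holmgren, Janson, Johansson and Skerman obtained such a law under two hypotheses on the size and the mean path length of the tree. We remove both, at the price of including a multiple of $N_n\ln n$ in the centering, where $N_n$ is the number of nodes. We also allow infinite split vectors whose size-biased logarithm has finite variance. We determine when the random centering can be dropped, and show that this is so in every lattice case and for every finite split vector whose law is not purely atomic. It cannot always be dropped: the bounds $\Var N_n=o(n^2/\ln n)$ and $\Var I_n=o(n^2\ln n)$ hold throughout, and tries with infinite split vectors show that both are best possible.

\medskip\noindent\textbf{MSC classes:} 60C05, 60K05
\end{abstract}

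\section{Introduction}

\subsection{Inversions in split trees}

Attach distinct numbers to the nodes of a rooted tree. An \emph{inversion} is a pair of nodes, one a proper ancestor of the other, in which the ancestor has the larger number. Panholzer and Seitz \cite{PS} studied inversions in uniformly labeled conditional Galton--Watson trees. Cai, Holmgren, Janson, Johansson and Skerman \cite{CHJJS} sharpened their result and proved limit theorems for split trees. The Galton--Watson theorem has since been extended to stable offspring laws by Marzouk \cite{Mar}, and conditional cumulants of longer patterns were found by Albert, Holmgren, Johansson and Skerman \cite{AHJS}. This paper concerns the limit theorems for split trees.

We use Devroye's model \cite{Dev}, with infinite branching allowed as in \cite{Jan19}. Fix $2\le b\le\infty$ and integers $s\ge1$, $0\le s_0\le s$, $s_1\ge0$ with $s'=s_0+bs_1\le s+1$. If $b=\infty$, then $s_1=0$ and $s'=s_0$. The \emph{split vector} $\cV=(V_i)_{i=1}^b$ is a random probability vector with $\Pb\{\max_iV_i=1\}<1$. Each node $v$ of the infinite $b$-ary tree has an independent copy $\cV_v$ of $\cV$ and receives $n_v$ balls. The root $\rho$ receives $n$. If $n_v\le s$, then $v$ keeps its balls. Otherwise $v$ is \emph{internal}: it keeps $s_0$ balls, and its children receive
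\[
(n_{vi})_{i}\sim \mathrm{Mult}(n_v-s',\cV_v)+(s_1,s_1,\dots).
\]
The split tree $T_n$ consists of the nodes with $n_v>0$. We write $h(v)$ for the depth of $v$, and $n_i$ for the number of balls sent to the $i$-th child of the root.

We label either the nodes or the balls of $T_n$, uniformly at random. Labels in the same node are not compared. An internal node then carries $\kappa$ labels, where $\kappa=1$ for nodes and $\kappa=s_0$ for balls. Let $N_n$ be the number of labels, $\U_n$ the sum of their depths, and $I_n$ the number of inversions. Since $\E[I_n\mid T_n]=\kappa\U_n/2$, the variables
\[
X_n=\frac{I_n-\E I_n}{n},\qquad Y_n=\frac{I_n-\kappa\U_n/2}{n},\qquad W_n=\frac{\U_n-\E\U_n}{n}
\]
satisfy $X_n=Y_n+\kappa W_n/2$. Put $\alpha_n=\E N_n/n$. This sequence is at least $1/s$, and it is bounded (Lemma~\ref{L:lip}).

Given $\cV$, let $S=-\ln V_i$ with probability $V_i$, and define
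\[
H=\E[S\mid\cV]=-\sum_iV_i\ln V_i,\qquad \mu=\E S,\qquad \varphi(t)=\E e^{-itS}.
\]
We are in the \emph{lattice case} if $S\in d\Z$ a.s.\ for some $d>0$, and then $d$ denotes the largest such number. If $b<\infty$, then $\E e^{S/2}\le\sqrt b$, so all moment conditions below hold automatically.

Let $b<\infty$. For labeled balls with $s_0>0$, the vector $(X_n,Y_n,W_n)$ converges by \cite[Theorem 1.12]{CHJJS}, which builds on the analysis of the path length by R\"osler \cite{Ros} and by Broutin and Holmgren \cite{BH}. For labeled nodes, convergence is obtained in \cite[Section 4.4]{CHJJS} under the hypotheses
\begin{equation}\label{hyp}
N_n/n\to\alpha\ \text{ in }L^2,\qquad \E\U_n=\frac{\alpha}{\mu}n\ln n+n\varpi(\ln n)+o(n),
\end{equation}
where $\alpha$ is a constant and $\varpi$ is continuous, with period $d$ in the lattice case and constant otherwise. The first hypothesis holds in the non-lattice case \cite{Hol}, but fails already for the symmetric binary trie. The second was verified in \cite{BH} in the non-lattice case, assuming $\alpha_n=\alpha+O(\ln^{-1-\eps}n)$. However, $\alpha_n$ may converge arbitrarily slowly \cite{FRV}. Recently Holmgren, Ischebeck and Janson \cite{HIJ} showed that $\alpha_n$ is always asymptotically constant or periodic in $\ln n$, and that $\Var N_n=o(n^2)$. Their theorems require sublinear toll functions, so they do not apply to $\U_n$ or $I_n$.

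\subsection{Limit laws}

We realize the labeling by independent $\mathrm{Unif}[0,1]$ variables $U_{v,1},U_{v,2},\dots$ at each node; only their relative order matters. The same $\cV_v$ and $U_{v,j}$ are used for all $n$. Let $L_v$ be the product of the split probabilities along the path from $\rho$ to $v$, and let $H_v$ be the value of $H$ at $v$. Define
\[
Y=\sum_vL_v\sum_{j=1}^{\kappa}\bigl(U_{v,j}-\tfrac12\bigr),\qquad
W=\sum_vL_v\Bigl(1-\frac{H_v}{\mu}\Bigr),\qquad X=Y+\frac\kappa2W,
\]
where $v$ ranges over the infinite tree. If $\E H^2<\infty$, these orthogonal series converge in $L^2$, because $\E\sum_iV_i^2<1$. Splitting off the root shows that $(X,Y,W)$ solves the fixed-point equations of \cite[Theorem 1.12]{CHJJS}, with $\kappa$ in place of $s_0$. Finally, define the correction term
\[
\Theta_n=\frac{\ln n}{\mu}\cdot\frac{N_n-\E N_n}{n}.
\]

\begin{theorem}\label{T:main}
Let $T_n$ be any split tree with $\E S^2<\infty$, in particular any split tree with $b<\infty$. Then $N_n/n-\alpha_n\to0$ in $L^2$, and
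\begin{equation}\label{main}
\frac1{\alpha_n}\Bigl(X_n-\frac\kappa2\Theta_n,\ Y_n,\ W_n-\Theta_n\Bigr)\longrightarrow(X,Y,W)\qquad\text{in }L^2.
\end{equation}
Consequently, with $c_n=\E I_n-\frac{\kappa\ln n}{2\mu}\E N_n$,
\[
\frac{I_n-\frac{\kappa\ln n}{2\mu}N_n-c_n}{N_n}\longrightarrow X\qquad\text{in probability}.
\]
Moreover, the uncorrected limit law
\begin{equation}\label{plain}
\alpha_n^{-1}(X_n,Y_n,W_n)\longrightarrow(X,Y,W)\qquad\text{in }L^2
\end{equation}
holds if and only if $\Var N_n=o(n^2/\ln^2n)$.
\end{theorem}

Convergence in $L^2$ implies convergence in the Mallows metric used in \cite{CHJJS}. The next theorem gives conditions for \eqref{plain} that can be read off from the parameters.

\begin{theorem}\label{T:reg}
Assume that $\E e^{cS}<\infty$ for some $c>0$. Then \eqref{plain} holds in each of the following cases.
\begin{enumerate}[(a)]
\item $N_n=n$ for all $n$, as happens when balls are labeled or $s=s_0=1$.
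\item $S$ is lattice.
\item $|1-\varphi(t)|\ge e^{-o(|t|)}$ as $|t|\to\infty$.
\item $b<\infty$ and the law of $\cV$ is not purely atomic.
\item $b<\infty$ and the coordinates of $\cV$ are a.s.\ algebraic numbers.
\item $\cV$ is deterministic up to the order of its coordinates.
\end{enumerate}
In cases (a)--(e), if balls are labeled or $s_0+s_1>0$, then the moment generating functions in \eqref{plain} also converge near the origin.
\end{theorem}

\begin{remark}
Case (a) contains \cite[Theorem 1.12]{CHJJS} and extends it to $b=\infty$. Random recursive trees and linear preferential attachment trees are split trees with $s=s_0=1$ and $S$ exponentially distributed \cite{Jan19}. Thus the limit theorem anticipated for these trees in \cite[Remark 1.14]{CHJJS} holds.
\end{remark}

\begin{remark}
If nodes are labeled and $s_0=s_1=0$, then $\U_n$ has no exponential moment for $n>s$. Indeed, all balls travel together for $k$ steps with probability $(\E\sum_iV_i^n)^k$, and then $\U_n\ge k^2/2$.
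\end{remark}

It is natural to expect \eqref{plain} to hold whenever $S$ has exponential moments. This is false, and we can say how large the failure can be.

\begin{theorem}\label{T:sharp}
\begin{enumerate}[(i)]
\item If $\E S^2<\infty$, then $\Var N_n=o(n^2/\ln n)$ and $\Var I_n=o(n^2\ln n)$.
\item Let $\omega(n)>0$ be any sequence tending to $0$. There is a non-lattice split tree with $b=\infty$, $s=1$, $s_0=s_1=0$ and $\E e^{S/2}<\infty$ such that, with labeled nodes, $N_n/n$ converges in $L^2$ to a constant, but
\[
\limsup_{n\to\infty}\frac{\Var N_n}{\omega(n)\,n^2/\ln n}=\limsup_{n\to\infty}\frac{\Var I_n}{\omega(n)\,n^2\ln n}=\infty .
\]
For this tree there are no constants $c_n$ such that $(I_n-c_n)/n$ is tight.
\end{enumerate}
\end{theorem}

\begin{remark}
For $b<\infty$ we do not know whether $\Theta_n$ can always be dropped from \eqref{main}. By Theorem~\ref{T:reg}, a counterexample would be purely atomic, non-lattice and non-deterministic, with $|1-\varphi(t)|$ exponentially small along a sequence. Already for $\cV$ equal to $(\frac12,\frac12)$ or $(p,1-p)$, excluding this leads to the question whether the non-zero values of $|2^{-j/k}+2^{-l/k}-1|$ with $j,l=O(k)$ are at least $e^{-o(k)}$. Theorem~\ref{T:main} applies to these trees whatever the answer is.
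\end{remark}

Section~\ref{S:dec} expands $N_n$ and $\U_n$ into orthogonal sums. Section~\ref{S:mean} studies the means by Poissonization and renewal theory, tools used for related problems in \cite{BH,Hol,HIJ,Jan12}. Its main point is that no expansion of $\E\U_n$ is needed: it is enough to compare $\E\U_n$ with $\mu^{-1}\ln n\,\E N_n$ across a single split. Theorems~\ref{T:main} and~\ref{T:sharp}(i) are proved in Section~\ref{S:gen}, Theorem~\ref{T:reg} in Section~\ref{S:reg}, and Theorem~\ref{T:sharp}(ii) in Section~\ref{S:ex}.

Throughout we assume $\E S^2<\infty$. The letters $C<\infty$, $c>0$ and $\theta<1$ denote constants that may depend on the model and may change from line to line.

\section{A decomposition of split trees}\label{S:dec}

\subsection{Subtree sizes}

For $n>s$, let
\[
\delta_n=\frac1n\sum_i\Bigl(|n_i-nV_i|+\min\bigl(nV_i,\sqrt{nV_i}\bigr)\Bigr),
\]
where $\cV=\cV_\rho$. Note that $\delta_n\ge n^{-1/2}$, since $\min(y,\sqrt y)$ is subadditive.

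\begin{lemma}\label{L:delta}
We have $\|\delta_n\|_2=o(1/\ln n)$. If $S$ has an exponential moment, then $\sup_n\E e^{c\delta_n\ln n}<\infty$ for some $c>0$.
\end{lemma}

\begin{proof}
A binomial variable with mean $y$ has mean absolute deviation at most $2\min(y,\sqrt y)$. Separating the indices with $V_i\ge n^{-1/2}$ from the others gives
\[
\E[\delta_n\mid\cV]\le Cn^{-1/4}+\frac{C}{\ln n}\sum_iV_i\ln(1/V_i)\ind\{V_i<n^{-1/2}\}.
\]
The last sum is at most $H$ and tends to $0$ a.s. Moving one ball changes $\delta_n$ by at most $2/n$. By the bounded differences inequality, given $\cV$, the variable $\delta_n-\E[\delta_n\mid\cV]$ is therefore sub-Gaussian with variance parameter $O(1/n)$. Both claims follow, since $\E H^2\le\E S^2$ and $\E e^{cH}\le\E e^{cS}$.
\end{proof}

We write $\sum'$ for a sum over internal nodes.

\begin{lemma}\label{L:decay}
For every $p>1$ there are $C$ and $\theta<1$ such that $\E\sum'_{h(v)=k}n_v^p\le C\theta^kn^p$ for all $n$ and $k$. Moreover, for any non-negative sequence $\gamma(l)$,
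\begin{equation}\label{transfer}
\E\isum_v\bigl(1+h(v)+\ln(n/n_v)\bigr)^2n_v^2\,\gamma(n_v)\le Cn^{7/4}\max_{s<l\le n}l^{1/4}\gamma(l).
\end{equation}
\end{lemma}

\begin{proof}
Let $q(n)=(n-s)_+^p$. For $n>s$ we have $\sum_iq(n_i)\le q(n)$, with equality only if some $n_i=n$. That event has probability at most $\E\sum_iV_i^n<1$. Hence $\E\sum_iq(n_i)/q(n)<1$ for each $n>s$. By Lemma~\ref{L:delta}, the upper limit of this ratio is at most $\E\sum_iV_i^p<1$. So its supremum $\theta$ is less than $1$, and the first claim follows by iteration. For \eqref{transfer}, use $(1+\ln(n/l))^2\le C(n/l)^{1/4}$ and the first claim with $p=3/2$.
\end{proof}

In particular, $T_n$ is a.s.\ finite, and $m(n)=\E N_n$ and $u(n)=\E\U_n$ are finite. We have $m(0)=0$ and $m(1)=1$, and $u(n)=0$ for $n\le s$.

\subsection{Orthogonal expansions}

For an internal node $v$, define the \emph{tolls}
\[
\xi_v=\kappa+\sum_im(n_{vi})-m(n_v),\qquad
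\eta_v=\sum_i\bigl(u(n_{vi})+m(n_{vi})\bigr)-u(n_v).
\]
Both have conditional mean zero given $n_v$, by the recursive construction of the tree. Telescoping over $T_n$ gives
\begin{equation}\label{expand}
N_n-m(n)=\isum_v\xi_v,\qquad \U_n-u(n)=\isum_v\bigl(\eta_v+h(v)\xi_v\bigr).
\end{equation}
Let $\cF_k$ be generated by the split vectors and the splits at depths less than $k$. Given $\cF_k$, the triples $(\xi_v,\eta_v,1-H_v/\mu)$ with $h(v)=k$ are independent and centered. So linear combinations of their entries, with $\cF_{h(v)}$-measurable coefficients, are orthogonal for distinct $v$. With $\sigma(n)=\|\xi_\rho\|_2/n$, it follows from \eqref{transfer} that
\begin{equation}\label{varN}
\sigma(n)^2\le\frac{\Var N_n}{n^2}\le Cn^{-1/4}\max_{s<l\le n}l^{1/4}\sigma(l)^2 .
\end{equation}

\section{The expected values}\label{S:mean}

\subsection{Poissonization}

Let $\Delta$ denote the forward difference operator.

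\begin{lemma}\label{L:lip}
We have $|\Delta m(n)|\le C$ and $|\Delta u(n)|\le C\ln(n+2)$.
\end{lemma}

\begin{proof}
For any sequence $w$, the $k$-th difference in $l$ of $\E w(\mathrm{Bin}(l,V))$ is $V^k\E\Delta^kw(\mathrm{Bin}(l,V))$. Hence, for $n>s$ and $k\ge1$,
\begin{equation}\label{diff}
\Delta^km(n)=\E\sum_iV_i^k\Delta^km(n_i),\qquad
\Delta u(n)=\E\sum_iV_i\bigl(\Delta u(n_i)+\Delta m(n_i)\bigr).
\end{equation}
Consider the non-increasing Markov chain that moves from $n$ to $n_\iota$, where $\Pb\{\iota=i\mid\cV,(n_j)_j\}=V_i$. As in Lemma~\ref{L:decay}, $\E(n_\iota-s)_+\le\theta(n-s)$ for all $n>s$. So the hitting time of $[0,s]$ exceeds $k$ with probability at most $n\theta^k$, and its mean is $O(\ln(n+2))$. Both bounds follow by iterating \eqref{diff} up to this time.
\end{proof}

Let $\Pi_\lambda$ be Poisson with mean $\lambda$, and define
\[
F(\lambda)=\E m(\Pi_\lambda),\qquad g(x)=e^{-x}F(e^x),\qquad G=g-1,\qquad a(x)=e^{-x}\E u(\Pi_{e^x}).
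\]
By Lemma~\ref{L:lip}, $g$ is bounded and Lipschitz, and $a(x)=O(1+x)$ for $x\ge0$. Both $G$ and $a$ are $O(e^x)$ as $x\to-\infty$. For a function $w$ on $\R$, put
\[
\nabla w(x)=\sum_iV_i\,w(x+\ln V_i)-w(x)=\E[w(x-S)-w(x)\mid\cV].
\]
For $\lambda\le n$, both $\E|\Pi_\lambda-\lambda|$ and $\E[|\Pi_\lambda-\lambda|\ln(2+n+\Pi_\lambda)]/\ln n$ are $O(\min(\lambda,\sqrt\lambda))$. So Lemma~\ref{L:lip} gives, with $x=\ln n$,
\begin{equation}\label{depois}
\begin{gathered}
\alpha_n=g(x)+O(n^{-1/2}),\qquad \frac{\xi_\rho}{n}=\nabla g(x)+O(\delta_n),\\
\frac{\eta_\rho}{n}=\nabla a(x)+\alpha_n+\frac{\xi_\rho}{n}+O(\delta_n\ln n),
\end{gathered}
\end{equation}
where the implicit constants are deterministic.

\subsection{Renewal equations}

Define the convolution operators
\[
Pw(x)=\E w(x-S),\qquad Qw(x)=\mu^{-1}\E[Sw(x-S)],\qquad R=\sum_{k\ge0}P^k .
\]
They commute and preserve the class of functions bounded by a multiple of $e^{x/2}$. On this class $R$ is the inverse of $1-P$, since $\E e^{-S/2}<1$. We also write $R$ for the renewal measure of $S$.

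We use the following standard facts \cite[Chapter XI]{Fel}. An interval of length $y$ has $R$-measure at most $C(1+y)$. Also $R((x-y,x])\to y/\mu$ as $x\to\infty$, provided $y\in d\Z$ in the lattice case. If $w$ is directly Riemann integrable, then $Rw$ is bounded, and as $x\to\infty$,
\begin{equation}\label{key}
Rw(x)=\frac1\mu\int w+o(1)\quad\text{or}\quad Rw(x)=\frac d\mu\sum_{k\in\Z}w(x+kd)+o(1),
\end{equation}
in the non-lattice and lattice case respectively.

Let $(n_i')\sim\mathrm{Mult}(n,\cV)$, and put
\[
r_0(n)=m(n)-\E\sum_im(n_i'),\qquad r_1(n)=u(n)-\E\sum_iu(n_i')-m(n).
\]
For $n>s$ we can couple so that $\sum_i|n_i'-n_i|\le2s'$. Hence $r_0(n)=O(1)$ and $r_1(n)=O(\ln(n+2))$ by Lemma~\ref{L:lip}. Also $r_0(0)=r_0(1)=r_1(0)=0$ and $r_1(1)=-1$. Thus
\[
f(x)=e^{-x}\E r_0(\Pi_{e^x})=O(e^{-|x|}),\qquad
f_1(x)=e^{-x}\E r_1(\Pi_{e^x})+\ind\{x<0\}=O\bigl((1+|x|)e^{-|x|}\bigr).
\]
Poisson thinning gives $(1-P)G=f$ and $(1-P)a=G+\ind_{[0,\infty)}+f_1$. Therefore
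\begin{equation}\label{renew}
G=Rf,\qquad a=RG+R\ind_{[0,\infty)}+Rf_1 .
\end{equation}
By \eqref{key} and \eqref{depois},
\begin{equation}\label{alpha}
\alpha_n=\psi(\ln n)+o(1),
\end{equation}
where $\psi$ is continuous and $d$-periodic in the lattice case, and constant otherwise. For $b<\infty$ this is a case of \cite[Theorem 2.1]{HIJ}.

Write $\hat f(t)=\int e^{-itx}f(x)\,dx$.

\begin{lemma}\label{L:fhat}
There is $c>0$ such that $\hat f$, $\hat f'$ and $\hat f''$ are $O(e^{-c|t|})$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{high}
\binom{n+j}{j}|\Delta^{j+2}m(n)|\le C_1^{j+1},\qquad n,j\ge0 .
\end{equation}
Fix $j$, and let $K_n$ be the maximum of the left side over the arguments $0,\dots,n$. If $Z\sim\mathrm{Bin}(l,V)$, then
\[
V^j\,\E\binom{Z+j}{j}^{-1}=\binom{l+j}{j}^{-1}\Pb\{\mathrm{Bin}(l+j,V)\ge j\}\le\binom{l+j}{j}^{-1}.
\]
So for $n>s$, by \eqref{diff}, the left side of \eqref{high} is at most
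\[
K_n\,\frac{\binom{n+j}{j}}{\binom{n-s'+j}{j}}\,\E\sum_iV_i^2\le K_n\Bigl(1+\frac{j}{n-s}\Bigr)^{s'}\E\sum_iV_i^2 .
\]
The factor multiplying $K_n$ is less than $1$ when $n>C_0(j+1)$, for a suitable constant $C_0$. Hence it suffices to prove \eqref{high} for $n\le C_0(j+1)$. There the left side is at most $2^{n+j}\cdot C2^{j+1}$ by Lemma~\ref{L:lip}, as required.

It follows that $|F^{(j+2)}(\lambda)|=|\E\Delta^{j+2}m(\Pi_\lambda)|\le C_1^{j+1}j!\,\lambda^{-j}$ for $\lambda>0$. The function $F$ is entire. Expanding it around positive $\lambda$ shows that $F''$ is bounded in some sector $|\arg z|\le 2c_0$. There $F(z)=z+O(|z|^2)$, so $F(z)-\E\sum_iF(zV_i)$ is analytic and $O(|z|^2)$. Thus $f$ extends analytically to $|\im x|\le c_0$, with $|f(x)|\le Ce^{\re x}$.

The function $f(x)\exp(x+ix^2/c_0)$ is bounded on the lines $\im x=0$ and $\im x=c_0$, and grows at most exponentially between them. By the Phragm\'en--Lindel\"of principle it is bounded there. Using also reflection in the real axis, we get $|f(x)|\le Ce^{-|\re x|/2}$ for $|\im x|\le c_0/4$. Shifting the contour in the Fourier integrals proves the lemma.
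\end{proof}

\subsection{The effect of one split}

The function
\[
K(t)=\re\frac1{1-\varphi(t)}=\frac{\|e^{-itS}-1\|_2^2}{2\,|1-\varphi(t)|^2}
\]
is defined outside a discrete set. As is classical in renewal theory (see \cite{FO}), it is locally integrable for every non-zero $S\ge0$. Indeed, by Fatou's lemma,
\begin{equation}\label{K}
\int\frac{K(t)}{1+t^2}\,dt\le\liminf_{r\uparrow1}\int\re\frac{1}{1-r\varphi(t)}\,\frac{dt}{1+t^2}=\frac{\pi}{1-\E e^{-S}}<\infty .
\end{equation}
This is the only information on $\varphi$ needed for Theorem~\ref{T:main}.

Let $R_r=\sum_kr^kP^k$ for $0<r<1$. It is convolution with a finite measure whose Fourier transform is $1/(1-r\varphi)$. Note that
\begin{equation}\label{abel}
|1-r\varphi|^2-r|1-\varphi|^2=(1-r)(1-r|\varphi|^2)\ge0 .
\end{equation}

\begin{lemma}\label{L:energy}
As $x\to\infty$, we have $\cE(x):=\E\bigl(g(x-S)-g(x)\bigr)^2=o(1/x)$.
\end{lemma}

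\begin{proof}
Let $D(x)=g(x-S)-g(x)$. Apply Fourier inversion to $R_rf$ and let $r\uparrow1$ to obtain
\begin{equation}\label{inv}
D(x)=\frac1{2\pi}\int e^{itx}\,\frac{e^{-itS}-1}{1-\varphi(t)}\,\hat f(t)\,dt .
\end{equation}
Here the integrand is viewed as an $L^2(\Pb)$-valued function of $t$. Its norm is $\sqrt{2K}\,|\hat f|$, which is integrable by \eqref{K} and Lemma~\ref{L:fhat}. Together with \eqref{abel}, this justifies the limit by dominated convergence.

Since $\int(1+t^2)K|\hat f|^2\,dt<\infty$, Plancherel's theorem shows that $\int(\|D\|_2^2+\|D'\|_2^2)\,dx<\infty$. By Sobolev's inequality on unit intervals, $w=\cE$ satisfies
\begin{equation}\label{summ}
\sum_{j\in\Z}\sup_{[j,j+1]}w<\infty .
\end{equation}

Let $(S_k)$ be a random walk with steps distributed as $S$, and let $k_0=\lfloor x/(4\mu)\rfloor$. By Chebyshev's inequality, $\Pb\{S_{k_0}>x/2\}=O(1/x)$. If $w\ge0$ satisfies \eqref{summ}, then $Rw$ is bounded. Applying the strong Markov property when the walk passes $x/2$, we get, uniformly in $y\ge3x/4$,
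\begin{equation}\label{walk}
\sum_{k\le k_0}P^kw(y)\le C\sum_{j\ge x/4-1}\sup_{[j,j+1]}w+O(1/x).
\end{equation}
Iterating $g=Pg+f$, with $S$ held fixed, gives
\[
D(x)=P^kD(x)+\sum_{j<k}\bigl(P^jf(x-S)-P^jf(x)\bigr).
\]
Let $k\le k_0$. The last sum is bounded, and by \eqref{walk} with $w=|f|$ it is $O(1/x)$ on the event $\{S\le x/4\}$. Since $\Pb\{S>x/4\}=O(x^{-2})$, its $L^2$ norm is $O(1/x)$. By Jensen's inequality, $\cE(x)\le2P^k\cE(x)+O(x^{-2})$. Summing over $k\le k_0$ and using \eqref{walk} with $w=\cE$, we find that $k_0\,\cE(x)\to0$.
\end{proof}

\begin{lemma}\label{L:comm}
As $x\to\infty$, we have $\nabla a(x)-\frac x\mu\nabla g(x)+\frac{H}{\mu}g(x)\to0$ in $L^2$.
\end{lemma}

\begin{proof}
Write $xG$ for the function $x\mapsto xG(x)$, and similarly $xf$. Then $(1-P)(xG)=xf+\mu QG$, so $RQG=\mu^{-1}(xG-R(xf))$. Inserting $G=QG+(1-Q)Rf$ in the term $RG$ of \eqref{renew} yields
\begin{equation}\label{adec}
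a=\frac{xG}{\mu}+R\ind_{[0,\infty)}+Rf_2+B,\qquad f_2=f_1-\frac{xf}{\mu},\qquad B=(1-Q)R^2f .
\end{equation}
We apply $\nabla$ to each of the four terms. First,
\[
\nabla(xG)=x\nabla g(x)-HG(x)-\E[SD(x)\mid\cV].
\]
The last term is bounded by $CH$, and its $L^1$ norm is at most $\|S\|_2\,\cE(x)^{1/2}\to0$. So it tends to $0$ in $L^2$.

Second, $\nabla R\ind_{[0,\infty)}(x)=-\E[R((x-S,x])\mid\cV]$ is bounded by $C(1+H)$ and tends to $-H/\mu$. Third, $f_2$ is directly Riemann integrable, so $\nabla Rf_2(x)\to0$ boundedly by \eqref{key}. In the lattice case, both statements use that $S\in d\Z$.

It remains to prove $\|B(x-S)-B(x)\|_2\to0$. The Fourier multiplier of $Q$ is $\varphi_1(t)=\mu^{-1}\E[Se^{-itS}]$. By the Cauchy--Schwarz inequality,
\[
|1-\varphi_1(t)|\le\mu^{-1}\|S\|_2\,\|e^{-itS}-1\|_2 .
\]
Hence the $L^2(\Pb)$-valued function
\[
M(t)=\frac{(e^{-itS}-1)(1-\varphi_1(t))}{(1-\varphi(t))^2}\,\hat f(t)
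\]
satisfies $\|M(t)\|_2\le CK(t)|\hat f(t)|$, which is integrable by \eqref{K}. Applying Fourier inversion to $(1-Q)R_r^2f$ and letting $r\uparrow1$ as before, we get
\[
B(x-S)-B(x)=\frac1{2\pi}\int e^{itx}M(t)\,dt .
\]
This tends to $0$ in $L^2(\Pb)$ by the Riemann--Lebesgue lemma for Bochner integrals. Adding the four contributions and using $g=G+1$ completes the proof.
\end{proof}

\section{A general sequence of split trees}\label{S:gen}

For an internal node $v$, let
\[
\chi_v=\eta_v-\frac{\ln n_v}{\mu}\,\xi_v-m(n_v)\Bigl(1-\frac{H_v}{\mu}\Bigr).
\]
Combining \eqref{depois} with Lemmas~\ref{L:delta}, \ref{L:energy} and~\ref{L:comm} gives
\begin{equation}\label{tolls}
\sigma(n)^2=o(1/\ln n),\qquad \|\chi_\rho\|_2=o(n).
\end{equation}
In particular, \eqref{varN} shows that
\begin{equation}\label{varbound}
\Var N_n=o(n^2/\ln n).
\end{equation}

For any node $v$ of the infinite tree, let $e_v=m(n_v)\ind\{n_v>s\}-m(n)L_v$.

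\begin{lemma}\label{L:top}
We have $\E\sum_ve_v^2=o(n^2)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:decay}, the nodes at depth $k$ contribute at most $C\theta^kn^2$. So it is enough to consider one depth $k$.

For a fixed $v$, Lemma~\ref{L:delta} and induction on the depth give $n_v/n\to L_v$ in probability. On $\{L_v>0\}$ we have $\psi(x+\ln L_v)=\psi(x)$ a.s., so \eqref{alpha} gives $\alpha_{n_v}-\alpha_n\to0$ in probability there. Hence $e_v/n\to0$ in probability. This also holds on $\{L_v=0\}$, and the convergence is bounded.

If $A$ is a finite set of nodes at depth $k$, the other nodes at that depth contribute at most $Cn^2\,\E[2-\sum_{v\in A}(n_v/n+L_v)]$. The last expectation tends to $2\E[1-\sum_{v\in A}L_v]$, which can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The first claim follows from \eqref{varbound}. By \eqref{expand},
\[
n(W_n-\Theta_n-\alpha_nW)=\isum_v\chi_v+\isum_v\Bigl(h(v)-\frac{\ln(n/n_v)}{\mu}\Bigr)\xi_v+\sum_ve_v\Bigl(1-\frac{H_v}{\mu}\Bigr).
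\]
Each of the three sums has orthogonal terms. The first two have second moment $o(n^2)$ by \eqref{tolls} and \eqref{transfer}. The same holds for the third by Lemma~\ref{L:top}.

For $Y_n$ we use the Hoeffding decomposition
\[
\ind\{U>U'\}-\tfrac12=(U-\tfrac12)-(U'-\tfrac12)+J(U,U').
\]
For independent uniform $U$ and $U'$, the bounded variable $J(U,U')$ has conditional mean zero given either argument. Let $N_v$ be the number of labels in the subtree rooted at $v$, and let $\bar U_v=\sum_{j\le\kappa}(U_{v,j}-\frac12)$. Summing over comparable pairs of labels gives
\begin{equation}\label{hoef}
nY_n=\isum_v(N_v-\kappa)\bar U_v-\kappa\sum_{(v,j)}h(v)\bigl(U_{v,j}-\tfrac12\bigr)+Z,
\end{equation}
where $(v,j)$ ranges over all labels, and $Z$ is a sum of $\kappa\U_n$ bounded terms that are orthogonal given $T_n$. The last two terms of \eqref{hoef} thus have second moment at most a constant times
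\[
\E\sum_{(v,j)}h(v)^2=\E\isum_v(2h(v)+1)(N_v-\kappa)\le C\,\E\isum_v(1+h(v))\,n_v=O(n^{3/2}),
\]
by Lemma~\ref{L:decay} with $p=3/2$. The first term of \eqref{hoef} differs from $m(n)Y$ by
\[
\isum_v\bigl(N_v-\kappa-m(n_v)\bigr)\bar U_v+\sum_ve_v\bar U_v .
\]
The $\bar U_v$ are independent and centered, and independent of the splits. So both sums have second moment $o(n^2)$, by \eqref{varbound}, \eqref{transfer} and Lemma~\ref{L:top}. Hence $Y_n-\alpha_nY\to0$ in $L^2$.

Since $X_n=Y_n+\kappa W_n/2$, this proves \eqref{main}. The second display in the theorem follows because $N_n/(n\alpha_n)\to1$ in probability. Finally, given \eqref{main}, the statement \eqref{plain} is equivalent to $\|\Theta_n\|_2\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}(i)]
The first bound is \eqref{varbound}. It gives $\|\Theta_n\|_2=o(\sqrt{\ln n})$, and the second bound then follows from \eqref{main}.
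\end{proof}

\begin{remark}
If $N_n=n$, then $f=G=0$, and the proof of Theorem~\ref{T:main} uses only $\E H^2<\infty$. This condition is necessary for $W\in L^2$.
\end{remark}

\section{Regular split trees}\label{S:reg}

In this section $S$ has an exponential moment. Call $y$ \emph{admissible} if $y=d$ in the lattice case, and if $0\le y\le1$ otherwise. Call the split tree \emph{regular} if
\begin{equation}\label{reg}
|g(x-y)-g(x)|\le C(1+|x|)^{-2}\qquad\text{for all $x\in\R$ and all admissible $y$}.
\end{equation}

\subsection{Removing the correction term}

\begin{lemma}\label{L:abc}
The split tree is regular in cases (a), (b) and (c) of Theorem~\ref{T:reg}. Every regular split tree satisfies \eqref{plain}.
\end{lemma}

\begin{proof}
In case (a) we have $g=1$. For the other cases let $M_y(t)=(e^{-ity}-1)/(1-\varphi(t))$. The function $\varphi$ is smooth with bounded derivatives, and $\varphi'(0)=-i\mu\ne0$. In case (b), $M_d$ is therefore smooth and periodic. In case (c), $M_y$ is smooth, and $M_y$, $M_y'$ and $M_y''$ are at most $Ce^{o(|t|)}$, uniformly in $y\in[0,1]$. As in \eqref{inv},
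\[
g(x-y)-g(x)=\frac1{2\pi}\int e^{itx}M_y(t)\hat f(t)\,dt .
\]
Two integrations by parts and Lemma~\ref{L:fhat} give \eqref{reg}.

Now assume \eqref{reg}. Almost surely, $S$ is a sum of at most $C(1+S)$ admissible numbers. Considering $S\le x/2$ and $S>x/2$ separately, we get $|g(x-S)-g(x)|\le C(1+S)^2x^{-2}$ for $x\ge1$. So $\sigma(n)=o(1/\ln n)$ by \eqref{depois} and Lemma~\ref{L:delta}. Then $\Var N_n=o(n^2/\ln^2n)$ by \eqref{varN}, and Theorem~\ref{T:main} applies.
\end{proof}

In case (f), $\nabla g$ is deterministic, so it equals its mean $Pg-g=-f$. Again $\sigma(n)=o(1/\ln n)$, and \eqref{plain} holds.

\subsection{Convergence in moment generating function}

\begin{lemma}\label{L:mgf}
Assume that the split tree is regular, and that balls are labeled or $s_0+s_1>0$. Then $\sup_n\E e^{c(|Y_n|+|W_n|)}<\infty$ for some $c>0$.
\end{lemma}

\begin{proof}
The assumption gives $N_v\le2n_v$ for all $v$. We use a simple observation. If $|Z_k|\le C$ and $\E Z_k^2\le C\theta^k$, then $\|Z_k\|_p\le C\theta^{k/p}$ for $p\ge2$. Hence $\|\sum_kZ_k\|_p\le Cp$, and $\sum_kZ_k$ has an exponential moment bounded in terms of $C$ and $\theta$.

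Let $\zeta_v$ be the number of inversions whose upper label lies in $v$, minus its conditional mean given $T_n$. Then $|\zeta_v|\le Cn_v$. By Lemma~\ref{L:decay}, the observation applies to each of
\[
Z_k=\isum_{h(v)=k}\frac{\zeta_v}{n},\qquad
Z_k=\isum_{h(v)=k}\frac{N_v-m(n_v)}{n},\qquad
Z_k=\isum_{h(v)=k}\frac{n_v^2}{n^2}.
\]
For the first two, note that the terms are conditionally independent and centered given $\cF_k$. Summing over $k$, the first choice gives $Y_n$. The second, summed over $k\ge1$, gives $\sum'h(v)\xi_v/n$ by \eqref{expand}. The third gives $A:=\sum'n_v^2/n^2$. All three therefore have exponential moments bounded uniformly in $n$.

It remains to treat $\Sigma=\sum'\eta_v/n$. By \eqref{reg}, $|RG(x-y)-RG(x)|\le C$ for admissible $y$. So \eqref{renew} gives $|\nabla a|\le C(1+H)$, and \eqref{depois} gives $|\eta_\rho|/n\le C(1+H+\delta_n\ln n)$. By Lemma~\ref{L:delta}, the centered variable $\eta_\rho/n$ has an exponential moment bounded uniformly in $n$. Thus there are $C_2$ and $t_0>0$ such that
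\[
\E[e^{t\eta_v/n}\mid\cF_{h(v)}]\le\exp(C_2t^2n_v^2/n^2),\qquad|t|\le t_0 .
\]
Conditioning on one level at a time and using Fatou's lemma, we get $\E e^{t\Sigma-C_2t^2A}\le1$. By the Cauchy--Schwarz inequality, $\E e^{t\Sigma/2}\le(\E e^{C_2t^2A})^{1/2}$, which is bounded for small $|t|$.
\end{proof}

Together with \eqref{plain}, this gives convergence of the moment generating functions near the origin, by uniform integrability.

\subsection{Finite split vectors}

To finish the proof of Theorem~\ref{T:reg}, we show that (d) implies (c), and that (e) implies (b) or (c). We need three results from number theory.
\begin{itemize}
\item \emph{Liouville's inequality} \cite[Chapter 3]{Wal}. Let $z_0$ be a root of a non-zero integer polynomial, and let $D$ be another integer polynomial. Suppose that both have degree at most $k$, and that in each the absolute values of the coefficients sum to at most $L$. Then $D(z_0)=0$ or $|D(z_0)|\ge L^{-2k}$.
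\item \emph{The theorem of Evertse, Schlickewei and Schmidt} \cite{ESS}. Let $\Gamma\subset\mathbb C^*$ be a group of rank at most $1$, and let $a_1,\dots,a_k\in\mathbb C^*$. The number of solutions of $\sum_ia_ix_i=1$ in $\Gamma^k$ with no vanishing subsum is bounded in terms of $k$ alone.
\item \emph{Linear forms in logarithms} \cite[Theorem 3.1]{Bak}. If $y_1,y_2$ are logarithms of positive algebraic numbers and $y_1/y_2$ is irrational, then there is $C$ such that $|ky_2-ly_1|\ge(1+|k|+|l|)^{-C}$ for all integers $(k,l)\ne(0,0)$.
\end{itemize}

Consider first case (e). Suppose that $S$ has two non-zero atoms $y_1,y_2$ with irrational ratio. If $ty_1$ and $ty_2$ are within $\eps$ of $2\pi k$ and $2\pi l$, then $|ky_2-ly_1|\le C\eps$. Hence $1-\re\varphi(t)\ge|t|^{-C}$ for large $|t|$, and (c) holds. Otherwise all non-zero coordinates of all atoms of $\cV$ lie in a group of rank $1$. Then $\cV$ takes finitely many values by \cite{ESS}, and (b) holds.

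\begin{lemma}\label{L:nonatomic}
If $b<\infty$ and the law of $\cV$ is not purely atomic, then $1-\re\varphi(t)\ge e^{-o(|t|)}$ as $|t|\to\infty$.
\end{lemma}

\begin{proof}
Otherwise there are $c>0$ and $t_k\ge k$ with
\[
1-\re\varphi(t_k)=\E\sum_iV_i\bigl(1-\cos(t_k\ln V_i)\bigr)\le e^{-4ct_k}.
\]
Then $\sum_ke^{3ct_k}\sum_iV_i(1-\cos(t_k\ln V_i))<\infty$ a.s. From now on $t\to\infty$ along $(t_k)$, and $c$ is fixed. Since the law is not purely atomic, there is an uncountable set $E$ of probability vectors whose non-zero coordinates satisfy
\begin{equation}\label{near}
\ln V_i\in(2\pi/t)\Z+O(e^{-ct}).
\end{equation}

Passing to an uncountable subset, we may assume that the same coordinates are non-zero throughout $E$. We may also assume that every ratio of two of the non-zero functions $1,V_1,\dots,V_b$ is constant or injective on $E$. Choose one function from each class of proportional ones, and call them $y_1,\dots,y_\ell$. Their pairwise ratios are injective. They are linearly dependent, because $\sum_iV_i=1$ and the class of a non-constant $V_i$ enters this relation with a positive coefficient.

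Let $L=\ell!$, and fix $\eps>0$ with $4\ell\eps\ln L<c/L$. Passing to a further uncountable subset, we may assume that each $\ln y_i$ varies by less than $\eps$. Take distinct points $v_1,\dots,v_J\in E$, where $J$ is large in terms of $\ell$, and put $\lambda_{ji}=\ln(y_i(v_j)/y_i(v_1))$. The matrix $(e^{\lambda_{ji}})$ has rank less than $\ell$. By \eqref{near}, for large $t$ there are integers $k_{ji}$ with
\[
\lambda_{ji}=2\pi k_{ji}/t+O(e^{-ct}),\qquad|k_{ji}|\le\eps t .
\]
Each $\ell\times\ell$ minor $D(z)$ of the matrix $(z^{k_{ji}})$ is a signed sum of $L$ powers of $z$, with exponents at most $\ell\eps t$ in absolute value. Let $D^*(w)$ be the corresponding minor of $(e^{\lambda_{ji}w})$. Then $D^*(1)=0$, and
\[
D(e^{2\pi w/t})=D^*(w)+O(e^{-ct})\qquad\text{for }|w-1|\le1 .
\]

We claim that for large $t$ all the minors $D$ have a common zero $z_0=e^{2\pi w_0/t}$, with $w_0\to1$. Suppose first that every $D^*$ vanishes identically. Equal sums of the $\lambda_{ji}$ correspond to equal sums of the $k_{ji}$ for large $t$. So every $D$ vanishes identically too, and we take $w_0=1$.

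Otherwise, pick a minor with $D_1^*\not\equiv0$. This is an exponential sum with at most $L$ terms, so its zero at $1$ has order less than $L$. By Rouch\'e's theorem, the non-zero Laurent polynomial $D_1$ has a zero $z_0=e^{2\pi w_0/t}$ with $|w_0-1|\le e^{-ct/L}$. Every minor then satisfies $|D(z_0)|=O(e^{-ct/L})$. Multiply $D$ and $D_1$ by $z^{\lfloor\ell\eps t\rfloor}$, which is bounded at $z_0$. Liouville's inequality and the choice of $\eps$ then force $D(z_0)=0$. This proves the claim.

Thus there are complex numbers $a_i$, not all zero, with $\sum_ia_iz_0^{k_{ji}}=0$ for every $j$. In each row $j$, choose a minimal vanishing subsum of the non-zero terms. It has at least two terms. Divide by one of them and apply \cite{ESS} with $\Gamma=z_0^{\Z}$. For $J$ large enough, two rows $j\ne j'$ give the same index set and the same solution. So for some $i\ne i'$,
\[
z_0^{k_{ji}-k_{ji'}}=z_0^{k_{j'i}-k_{j'i'}} .
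\]
Let $t\to\infty$ along a subsequence on which $j,j',i,i'$ are fixed. Since $z_0^{k_{ji}}\to e^{\lambda_{ji}}$, we find that $y_i/y_{i'}$ takes the same value at $v_j$ and $v_{j'}$. This contradicts injectivity.
\end{proof}

This completes the proof of Theorem~\ref{T:reg}.

\section{An irregular trie}\label{S:ex}

Flajolet, Roux and Vall\'ee \cite{FRV} showed that Diophantine properties of the split probabilities govern the convergence of the mean size of a trie. We use a Liouville number in the same spirit, but with a random split vector, so that the oscillations of the mean produce fluctuations.

\begin{proof}[Proof of Theorem~\ref{T:sharp}(ii)]
Increasing $\omega$ if necessary, we may assume that it is a non-increasing function on $[1,\infty)$ with $\omega(y)\ge(\ln(2+y))^{-1/2}$.

\smallskip\noindent\emph{The tree.}
Let $1<\beta<2$ and $p=2^{-\beta}$, and let $1-p=\sum_i2^{-k_i}$ be a binary expansion. Let $\cV$ be one of
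\[
(\tfrac12,\tfrac12,0,0,\dots)\qquad\text{and}\qquad(p,2^{-k_1},2^{-k_2},\dots),
\]
each with probability $\frac12$. Then $\E e^{S/2}=\E\sum_iV_i^{1/2}<\infty$. We take $s=1$ and $s_0=s_1=0$, and label the nodes. Then $r_0(n)=\ind\{n\ge2\}$, so $f$ does not depend on $\beta$. Its two-sided Laplace transform is
\[
\tilde f(z)=\int e^{-zx}f(x)\,dx=\int_0^\infty\lambda^{-z-2}\,\Pb\{\Pi_\lambda\ge2\}\,d\lambda=\frac{\Gamma(1-z)}{1+z},\qquad|\re z|<1,
\]
which has no zeros. Define
\[
\Omega(\eps)=\eps+\eps\int_1^\infty e^{-\eps^2x}\sqrt{\omega(e^x)/x}\,dx .
\]
Substituting $x=y/\eps^2$ shows that $\Omega(\eps)\to0$ as $\eps\to0$.

We choose powers of two $4=q_1<q_2<\cdots$ inductively. Given $q_j$, put
\[
t_j=2\pi q_j/\ln2,\qquad \gamma_j=\min\{|\tilde f(z)|:|z-it_j|\le\tfrac12\}>0 .
\]
Take $q_{j+1}>jq_j$ so large that $\Omega(\eps)\le\gamma_j/j$ for $0<\eps\le4\pi q_j/q_{j+1}$. Let $\beta=1+\sum_j1/q_j$. Then $2\pi q_j\beta\equiv\eps_j\pmod{2\pi}$, where
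\begin{equation}\label{choice}
0<\eps_j\to0,\qquad\Omega(\eps_j)\le\gamma_j/j .
\end{equation}
In particular $\beta$ is irrational, so $S$ is non-lattice. By \eqref{alpha} and \eqref{varbound}, $N_n/n$ converges in $L^2$ to a constant.

\smallskip\noindent\emph{The variances.}
Let $\tau(x)=g(x-\ln2)-g(x)+f(x)$. For the first value of $\cV$ we have $\nabla g=\tau-f$. Since $\E\nabla g=-f$, for the second we have $\nabla g=-\tau-f$. So by \eqref{depois},
\begin{equation}\label{pm}
|\xi_\rho|/n=|\tau(\ln n)|+O(\delta_n).
\end{equation}
Let $\Phi(z)=\E\sum_iV_i^{1+z}$. For $0<\re z<1$, the equation $G=Rf$ gives
\[
\tilde\tau(z)=\tilde f(z)\,\frac{2^{-z}-\Phi(z)}{1-\Phi(z)} .
\]
Put $z_j=it_j+y_j$, where $y_j=\eps_j^2-ip\eps_j/(2\mu)$. We have $2^{-it_j}=1$ and $p^{it_j}=e^{-i\eps_j}$. Taylor expansion gives
\[
\Phi(z_j)=1-\mu y_j-\tfrac12ip\eps_j+O(\eps_j^2)=1+O(\eps_j^2),\qquad
2^{-z_j}=1-y_j\ln2+O(\eps_j^2).
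\]
Therefore $\eps_j|\tilde\tau(z_j)|\ge c\gamma_j$ for large $j$.

Suppose that $\tau(x)^2\le C\omega(e^x)/x$ for all $x\ge1$. Since $\re z_j=\eps_j^2$, and $\tau(x)=O(e^x)$ for $x\le1$, we would have $\eps_j|\tilde\tau(z_j)|\le C\Omega(\eps_j)$. This contradicts \eqref{choice}. So $x\tau(x)^2/\omega(e^x)$ is unbounded. Because $\tau$ is Lipschitz and $\omega$ is non-increasing, it remains unbounded when $e^x$ is restricted to the integers. By \eqref{pm}, Lemma~\ref{L:delta} and the lower bound on $\omega$,
\begin{equation}\label{big}
\limsup_{n\to\infty}\sigma(n)^2\ln n/\omega(n)=\infty .
\end{equation}
The claim on $\Var N_n$ now follows from \eqref{varN}. The claim on $\Var I_n$ follows from $\|X_n\|_2\ge\frac12\|\Theta_n\|_2-O(1)$, a consequence of \eqref{main}.

\smallskip\noindent\emph{Failure of tightness.}
By \eqref{big}, $\sigma(n)\ln n$ is unbounded. Let $n\to\infty$ along the integers at which it attains a new maximum. For these $n$, \eqref{varN} gives $\Var N_n\le Cn^2\sigma(n)^2$. On the other hand, $\xi_\rho=\E[N_n-m(n)\mid\cF_1]$, so \eqref{pm} gives
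\[
\E|N_n-m(n)|\ge\E|\xi_\rho|\ge(1-o(1))\,n\sigma(n).
\]
By \eqref{main}, both $\|X_n\|_1$ and $\|X_n\|_2$ are thus of order $\sigma(n)\ln n\to\infty$. Since $X_n$ is centered, for any constants $c_n'$ we have $\|X_n-c_n'\|_1\ge\max(|c_n'|,\frac12\|X_n\|_1)$. Hence $\|X_n-c_n'\|_1$ tends to infinity and is comparable to $\|X_n-c_n'\|_2$. By the Paley--Zygmund inequality, $X_n-c_n'$ is not tight.
\end{proof}

\end{document}
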